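\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\streams}{\{0,1\}^{\omega}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\oftype}{\mathrel{{:}{:}}}
\newcommand{\ones}{\mathsf{ones}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\mul}{\mathsf{mul}}
\newcommand{\imp}{\mathsf{imp}}
\newcommand{\tonum}{\mathit{num}}
\newcommand{\toset}{\mathit{set}}
\newcommand{\problem}[2]{%
  \begin{center}\normalfont
  \begin{tabular}{r@{\ \ }p{.72\textwidth}}
    \textsc{Input:} & #1\\
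    \textsc{Question:} & #2
  \end{tabular}
  \end{center}}

\begin{document}

\title{A Short Proof that Equality of Streams\\
       Subsumes the Analytical Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Endrullis, Hendriks and Bakhshi proved that every analytical set reduces
  to the question whether two terms are equal in all full models of an
  equational bitstream specification. We give a short proof that simulates
  no machines. Ten fixed equations provide arithmetic on streams, and one
  further equation states an arbitrary sentence of second-order arithmetic.

  The same construction determines the exact complexity of the problem,
  which is $\Pi^2_1$-complete. It also yields the known $\Pi^1_1$- and
  $\Pi^1_2$-completeness results for models that need not be full.
\end{abstract}

\section{Introduction}\label{sec:intro}

Streams and functions on streams are commonly described by equations, in
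functional programming as well as in coalgebra and term rewriting. The
equations
\[
  \ones = 1:\ones \qquad
  \add(0:\sigma,\tau) = \tau \qquad
  \add(1:\sigma,\tau) = 1:\add(\sigma,\tau)
\]
describe the stream $1^\omega$ and a function that copies the leading ones
of its first argument to the front of its second. One may ask whether
$\add(\sigma,\ones)=\ones$ follows. It does if the equations are read in
\emph{full models}, where variables range over all of $\streams$ and the
colon prefixes a bit to a stream.

In general such questions are very hard. The main theorem of Endrullis,
Hendriks and Bakhshi~\cite[Theorem~5]{ehb} says that equality in all full
models \emph{subsumes the analytical hierarchy}: every set of numbers
definable in second-order arithmetic is many-one reducible to it.

\paragraph{Contribution.}
We prove this theorem by writing formulas directly as terms. The proof
consists of Lemmas~\ref{lem:base} and~\ref{lem:translation} and one
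Skolemization (Theorem~\ref{thm:full}). It rests on two observations.

First, if $n$ is represented by $1^n01^\omega$, then the recursion equations
for addition and multiplication are stream equations, and a single lookup
function tests both membership in a set and equality of numbers. So every
quantifier-free formula is a term of sort bit.

Second, one fixed term maps the set of \emph{all} streams onto these
numerals. Counting leading ones almost does this, but fails on $1^\omega$.
We make room for that stream by sending it to $0$ and raising all other
counts by one. Number quantifiers then become quantifiers over all streams,
just like set quantifiers, and need no treatment of their own.

The results of~\cite{ehb} on solutions over full models follow at once
(Corollary~\ref{cor:solutions}). One more function symbol strengthens the
lower bound to $\Pi^2_1$-completeness (Theorem~\ref{thm:exact}), and one more
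equation covers models that are not full (Theorem~\ref{thm:all}).

\paragraph{Outline.}
Section~\ref{sec:related} compares the proof with earlier work, and
Section~\ref{sec:specs} fixes the semantics. Section~\ref{sec:arith}
translates arithmetic into terms. The complexity classes are defined in
Section~\ref{sec:levels}, and the theorems are proved in
Section~\ref{sec:models}.

\section{Related Work}\label{sec:related}

Ro\c{s}u~\cite{rosu} showed that stream equality is $\Pi^0_2$-complete under
a behavioral semantics. The semantics used here is that of~\cite{ehb}, which
is the closest earlier work; we cite its theorems by their numbers in the
arXiv version. A journal article with Ro\c{s}u~\cite{ehbr} also presents the
result. Its abstract states the same lower bound; we have not consulted its
full text, and our comparison is with~\cite{ehb}.

The proof in~\cite{ehb} starts from a normal form for analytical sets and
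compiles an oracle Turing machine into equations. A family of interleaving
functions puts the oracles and inputs on the tape. A corecursive loop
handles the universal number quantifier, and a recognizer for numerals
constrains the existential one. The machine equations are given a model by
means of normal forms in an orthogonal rewrite system. None of these
components is needed below.

We do keep several ideas from~\cite{ehb}. Universal quantifiers become
variables, existential quantifiers become unspecified Skolem functions, and
the absence of models is tested by a false equation. Unary numerals, and the
use of a separate equation to fix the value of a function at $1^\omega$, are
also taken from there, as is the passage to countable models in
Theorem~\ref{thm:all}.

Turning Skolemized formulas into equations is a classical technique. See
Hsiang~\cite{hsiang} for Boolean terms, and McKenzie~\cite{mckenzie},
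Burris~\cite{burris} and Salibra, Manzonetto and Favro~\cite{smf} for
reductions of first-order logic to equational logic. Fortin, Kuijer, Totzke
and Zimmermann~\cite{fktz} encode arithmetic directly to show that
HyperCTL$^*$ satisfiability is $\Sigma^2_1$-hard. As in our
Theorem~\ref{thm:exact}, the choice of a model there plays the part of a
third-order quantifier. What we add is the particular encoding of
Section~\ref{sec:arith}, which handles all quantifiers alike.

\section{Bitstream Specifications}\label{sec:specs}

We use the definitions of~\cite{ehb}. There are two sorts, $B$ for bits and
$S$ for streams. Every signature contains the constants $0,1\oftype B$ and
the constructor `$:$' of type $B\times S\to S$. A \emph{bitstream
specification} is a finite set of equations, each between two terms of the
same sort.

\begin{definition}
  A \emph{stream algebra} $\alg$ has carriers $A_B=\{0,1\}$ and
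  $\varnothing\ne A_S\subseteq\streams$, and interprets each symbol $f$ by a
  function $\sem{f}$ of the appropriate type. The constants $0$ and $1$
  denote themselves, and `$:$' denotes prefixing. The algebra is \emph{full}
  if $A_S=\streams$. It is a \emph{model} of a specification $E$ if every
  equation of $E$ holds under every assignment of the variables.
\end{definition}

We write $\sem{t}_\alpha$ for the value of a term $t$ under an assignment
$\alpha$, and $\sigma(0),\sigma(1),\ldots$ for the entries of a stream
$\sigma$. Terms $s,t$ are \emph{equal in all (full) models} of $E$ if the
equation $s=t$ holds in each of these models. The \emph{solutions} of a
ground term are the values it takes in these models.

\section{Arithmetic as an Equational Specification}\label{sec:arith}

Let $E_0$ consist of the following ten equations, where $b$ is a bit
variable and $\sigma,\tau$ are stream variables:
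\begin{equation}\label{eq:base}
  \left.
  \begin{aligned}
    \ones &= 1:\ones &
      \at(\ones,\tau) &= 0\\
    \at(0:\sigma,\,b:\tau) &= b &\qquad
      \at(1:\sigma,\,b:\tau) &= \at(\sigma,\tau)\\
    \add(0:\sigma,\tau) &= \tau &
      \add(1:\sigma,\tau) &= 1:\add(\sigma,\tau)\\
    \mul(0:\sigma,\tau) &= 0:\sigma &
      \mul(1:\sigma,\tau) &= \add(\tau,\mul(\sigma,\tau))\\
    \imp(0,b) &= 1 &
      \imp(1,b) &= b
  \end{aligned}
  \ \right\}
\end{equation}
The symbols $\at$ and $\imp$ return bits, and $\ones$, $\add$, $\mul$ return
streams. The \emph{numeral} $\num{n}$ is the term $1:\cdots:1:0:\ones$ with
$n$ leading ones. We also write $\num{n}$ for the stream $1^n01^\omega$.

\begin{lemma}\label{lem:base}
  The specification $E_0$ has a full model. In every full model of $E_0$,
  for all $m,n\in\nat$ and all streams $\sigma,\tau$:
  \begin{enumerate}
    \item\label{it:ones}
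      $\sem{\ones}=1^\omega$, $\sem{\at}(1^\omega,\tau)=0$, and
      $\sem{\imp}$ is Boolean implication;
    \item\label{it:walk}
      $\sem{\at}(1^m0\sigma,\tau)=\tau(m)$ and
      $\sem{\add}(1^m0\sigma,\tau)=1^m\tau$;
    \item\label{it:numerals}
      $\sem{\add}(\num{m},\num{n})=\num{m+n}$ and
      $\sem{\mul}(\num{m},\num{n})=\num{mn}$, and
      $\sem{\at}(\num{m},\num{n})=0$ if and only if $m=n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Item~\ref{it:ones} is read off from the first and last rows
  of~\eqref{eq:base}, and~\ref{it:walk} follows by induction on $m$. The
  claims about $\add$ and $\at$ in~\ref{it:numerals} are instances
  of~\ref{it:walk}. The claim about $\mul$ follows by induction on $m$.

  To obtain a full model, interpret $\ones$ and $\imp$ as
  in~\ref{it:ones}. On first arguments $1^m0\sigma$, the three middle rows
  define $\at$, $\add$ and $\mul$, in this order, by recursion on $m$. On the
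  only other first argument, $1^\omega$, let $\at$ return $0$ and let $\add$
  and $\mul$ return $1^\omega$. It remains to check the three recursive
  equations in the right column for $\sigma=1^\omega$. They read $0=0$,
  $1^\omega=1:1^\omega$ and $1^\omega=\sem{\add}(\tau,1^\omega)$. The last
  holds by definition if $\tau=1^\omega$, and otherwise because
  $1^m1^\omega=1^\omega$.
\end{proof}

\emph{Second-order arithmetic} has variables $x,y,\ldots$ over $\nat$ and
$X,Y,\ldots$ over subsets of $\nat$. Its number terms are formed from number
variables and constants $n\in\nat$ by $+$ and $\cdot$. Its formulas are
formed from $t=u$, $t\in X$ and $\bot$ by $\to$ and by quantifiers
$\forall,\exists$ over both kinds of variables. The other connectives are
abbreviations.

\begin{definition}\label{def:translation}
  Regard both kinds of variables as stream variables. We translate number
  terms $t$ into terms $t^*\oftype S$, and quantifier-free formulas $\psi$
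  into terms $\psi^*\oftype B$:
  \begin{align*}
    n^* &= \num{n} &
      x^* &= \add(\at(x,\ones):x,\ \num{0})\\
    (t+u)^* &= \add(t^*,u^*) &
      (t\cdot u)^* &= \mul(t^*,u^*)\\
    (t\in X)^* &= \at(t^*,X) &
      (t=u)^* &= \imp(\at(t^*,u^*),0)\\
    \bot^* &= 0 &
      (\psi\to\chi)^* &= \imp(\psi^*,\chi^*)
  \end{align*}
\end{definition}

In the other direction, every stream names both a number and a set:
\[
  \tonum(1^\omega)=0, \qquad \tonum(1^m0\sigma)=m+1, \qquad
  \toset(\sigma)=\{i\mid\sigma(i)=1\}.
\]
Every number and every set has a name. An assignment $\alpha$ of streams to
the variables induces an assignment $\alpha'$ of numbers and sets, with
$\alpha'(x)=\tonum(\alpha(x))$ and $\alpha'(X)=\toset(\alpha(X))$.

\begin{lemma}\label{lem:translation}
  In every full model of $E_0$ and for every assignment $\alpha$, the stream
  $\sem{t^*}_\alpha$ is the numeral for the value of $t$ under $\alpha'$, and
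  the bit $\sem{\psi^*}_\alpha$ is the truth value of $\psi$ under $\alpha'$.
\end{lemma}

\begin{proof}
  Consider a number variable $x$. If $\alpha(x)=1^\omega$, then
  $\at(x,\ones)$ has value $0$, so $\at(x,\ones):x$ has no leading ones. If
  $\alpha(x)=1^m0\sigma$, then $\at(x,\ones)$ has value $1$, so
  $\at(x,\ones):x$ has exactly $m+1$ leading ones. By
  Lemma~\ref{lem:base}\ref{it:walk}, $\sem{x^*}_\alpha$ is $\num{0}$ in the
  first case and $\num{m+1}$ in the second, as required. In the induction on
  $t$ and $\psi$, each remaining case is immediate from
  Lemma~\ref{lem:base}.
\end{proof}

\section{Levels of Undecidability}\label{sec:levels}

All reductions are computable many-one reductions. We use the standard
definitions of the following classes by formulas; see~\cite{rogers,fktz}.

\begin{definition}
  A set is \emph{analytical} if it has the form
  $\{a\in\nat\mid\theta(a)\}$ for a formula $\theta$ of second-order
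  arithmetic. A formula is \emph{arithmetical} if it has no set quantifiers.
  The set is in $\Pi^1_n$ if $\theta$ can be chosen as $n$ alternating set
  quantifiers, beginning with $\forall$, followed by an arithmetical formula.

  A set is in $\Pi^2_1$ if it has the form
  $\{a\mid\forall\mathcal{X}\subseteq\wp(\nat).\ \theta(a,\mathcal{X})\}$,
  where $\theta$ is a formula of second-order arithmetic that may also
  contain atoms $X\in\mathcal{X}$. The classes $\Sigma^1_n$ and $\Sigma^2_1$
  consist of the complements.
\end{definition}

\begin{remark}
  In~\cite{ehb} the analytical sets are given in a normal form, where the
  quantifiers are followed by a predicate decided by an oracle Turing
  machine. The two definitions agree~\cite[Chapter~16]{rogers}. For
  Theorem~\ref{thm:full} it only matters that such predicates are definable
  in second-order arithmetic, and this is elementary. For each possible
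  content of a cell (a symbol, perhaps marked with a state), take the set of
  pairs of a time $i$ and a cell number $j$ at which it occurs, coding the
  pair as $(i+j)^2+i$. These finitely many sets describe the run if each pair
  has exactly one content, time $0$ shows the inputs and oracles, and each
  later content is obtained by the transition table from three adjacent
  contents one step earlier. This condition is arithmetical, and the machine
  accepts if and only if there are such sets showing an accepting halt.
\end{remark}

\section{Equality in Models}\label{sec:models}

\subsection{Equality in all Full Models}

\begin{theorem}\label{thm:full}
  Every analytical set reduces to the following problem:
  \problem{A bitstream specification $E$ and terms $s,t\oftype S$.}
          {Does $s=t$ hold in every full model of $E$?}
  This remains true if $s$ is $0:\ones$, $t$ is $\ones$, and $E$ consists of
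  $E_0$ and one further equation.
\end{theorem}

\begin{proof}
  From a sentence $\varphi$ of second-order arithmetic we compute a
  specification $E_\varphi$ such that
  \begin{equation}\label{eq:key}
    E_\varphi \text{ has a full model} \iff \varphi \text{ is true.}
  \end{equation}
  Put $\varphi$ in prenex form $Q_1v_1\ldots Q_kv_k.\,\psi$, with distinct
  variables $v_i$ and quantifier-free $\psi$. In the term $\psi^*$, replace
  each existentially quantified $v_i$ by $f_i(\vec{u}_i)$, where $f_i$ is a
  fresh stream-valued symbol and $\vec{u}_i$ lists the universally quantified
  variables that precede $v_i$. Call the result $T$, and let
  \[
    E_\varphi = E_0\cup\{\,T=1\,\}.
  \]

  Let $\alg$ be any full model of $E_0$. As $\tonum$ and $\toset$ are
  surjective, Lemma~\ref{lem:translation} shows that $\varphi$ is true if and
  only if, in $\alg$,
  \[
    Q_1v_1\in\streams\ \ldots\ Q_kv_k\in\streams.\quad \psi^*=1.
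  \]
  By Skolemization (using the axiom of choice), this holds if and only if
  the $f_i$ can be interpreted so that $T=1$ under all assignments, that is,
  if and only if $\alg$ expands to a model of $E_\varphi$. Now $E_0$ has a
  full model by Lemma~\ref{lem:base}, and every full model of $E_\varphi$ is
  an expansion of a full model of $E_0$. This proves~\eqref{eq:key}.

  Finally, let $\{a\mid\theta(a)\}$ be an analytical set. The equation
  $0:\ones=\ones$ fails in every model of $E_0$. Hence it holds in all full
  models of $E_{\neg\theta(a)}$ if and only if there are none, which
  by~\eqref{eq:key} means that $\theta(a)$ is true.
\end{proof}

\begin{remark}
  The theorem also holds for specifications that are guaranteed to have a
  full model. Replace $T=1$ by $\imp(e,T)=1$, with a fresh constant
  $e\oftype B$. There is always a full model with $\sem{e}=0$, and there is
  one with $\sem{e}=1$ exactly if $\varphi$ is true. So $e:\ones=0:\ones$
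  holds in all full models exactly if $\varphi$ is false.
\end{remark}

The equivalence~\eqref{eq:key} also gives Theorems~6--9 of~\cite{ehb}.

\begin{corollary}\label{cor:solutions}
  Over full models, every analytical set reduces to each of the questions
  whether a ground term has a solution, exactly one solution, or at most one
  solution, and whether two ground terms, each with its own specification,
  have the same solutions.
\end{corollary}

\begin{proof}
  In $E_\varphi$, the term $\ones$ has the single solution $1^\omega$ if
  $\varphi$ is true, and no solution otherwise. In $E_0$ it has the single
  solution $1^\omega$. This settles the first, second and fourth question. A
  fresh stream constant has at most one solution in $E_{\neg\varphi}$ if and
  only if $\varphi$ is true.
\end{proof}

An unspecified function from streams to bits is the same as an arbitrary
family of sets. This leads to the exact complexity.

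\begin{theorem}\label{thm:exact}
  The problem in Theorem~\ref{thm:full} is $\Pi^2_1$-complete.
\end{theorem}

\begin{proof}
  For hardness, take a fresh symbol $F\oftype S\to B$ and extend
  Definition~\ref{def:translation} by $(X\in\mathcal{X})^*=F(X)$.
  Lemma~\ref{lem:translation} then holds with
  $\mathcal{X}=\{\toset(\sigma)\mid\sem{F}(\sigma)=1\}$. Since $\toset$ is a
  bijection and $E_0$ does not mention $F$, every
  $\mathcal{X}\subseteq\wp(\nat)$ arises in this way. The proof
  of~\eqref{eq:key} now shows that $E_{\neg\theta(a,\mathcal{X})}$ has a full
  model if and only if $\theta(a,\mathcal{X})$ fails for some $\mathcal{X}$.
  So $0:\ones=\ones$ holds in all its full models if and only if
  $\forall\mathcal{X}.\,\theta(a,\mathcal{X})$.

  For membership, identify streams with sets, and code finite lists of bits
  and streams by single streams. Only finitely many symbols occur in $E,s,t$.
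  Their graphs in a full algebra, tagged with the symbols, form one set
  $\mathcal{X}$ of streams. That $\mathcal{X}$ codes a full stream algebra is
  expressible with quantifiers over numbers and streams. An equation holds in
  this algebra if and only if every list of values for its subterms that
  agrees with the graphs gives both sides the same value. Hence ``if
  $\mathcal{X}$ codes a full model of $E$, then this model satisfies $s=t$''
  is a single second-order formula in $\mathcal{X}$ and the code of $E,s,t$.
  Prefixing $\forall\mathcal{X}$ gives a $\Pi^2_1$ definition.
\end{proof}

\subsection{Equality in all Models}

A model that is not full may lack sets, but it contains all numerals. So the
translation remains correct for arithmetical formulas. This gives Theorems~1
and~11 of~\cite{ehb}, the latter without the theorem on nondeterministic
$\omega$-computations used there.

\begin{theorem}\label{thm:all}
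  Equality in all models is $\Pi^1_1$-complete. Equality of the sets of
  solutions over all models is $\Pi^1_2$-complete.
\end{theorem}

\begin{proof}
  Let $\theta(X,Y)$ be an arithmetical formula with no other free variables.
  Form $E_\theta$ as in the proof of Theorem~\ref{thm:full}, replacing $X$
  and $Y$ by fresh stream constants $c$ and $d$, and add the equation
  \[
    \sigma=\mathsf{head}(\sigma):\mathsf{tail}(\sigma).
  \]
  We claim that a pair of streams $(\rho,\tau)$ occurs as
  $(\sem{c},\sem{d})$ in a model of $E_\theta$ if and only if
  $\theta(\toset(\rho),\toset(\tau))$ holds.

  If it holds, the proof of Theorem~\ref{thm:full} gives a full model, in
  which we interpret $\mathsf{head}$ and $\mathsf{tail}$ as usual.
  Conversely, in any model the added equation makes $A_S$ closed under taking
  tails. The proofs of
  Lemma~\ref{lem:base}\ref{it:ones}--\ref{it:numerals} and
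  Lemma~\ref{lem:translation} use fullness only for this closure, so they
  apply to the streams in $A_S$. Since $A_S$ contains $1^\omega$ and all
  numerals, $\tonum$ maps it onto $\nat$. All quantifiers of $\theta$ range
  over numbers, so the functions $\sem{f_i}$ witness that
  $\theta(\toset(\sem{c}),\toset(\sem{d}))$ holds. This proves the claim.

  Consequently $0:\ones=\ones$ holds in all models of $E_\theta$ if and only
  if $\forall X\forall Y.\,\neg\theta$. Also, $c$ has the same solutions in
  $E_\theta$ as in the empty specification, namely all streams, if and only
  if $\forall X\exists Y.\,\theta$. These are the two lower bounds.

  For the upper bounds, note that finitely many streams of a model generate a
  countable subalgebra, which is again a model. So countable models suffice
  to refute an equation or to witness a solution. A single set codes such a
  model, by an enumeration of its streams and tables for its operations. In
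  terms of this code and the input, it is arithmetical to be a stream
  algebra, to satisfy an equation, and to give a ground term the value
  $\sigma$. Thus equality in all models is $\Pi^1_1$, and ``$\sigma$ is a
  solution'' is $\Sigma^1_1$. Equality of two sets of solutions has the form
  $\forall\sigma.\,(P(\sigma)\leftrightarrow P'(\sigma))$ with $P,P'$ in
  $\Sigma^1_1$, and is therefore $\Pi^1_2$.
\end{proof}

\section{Conclusions}

The hardness of stream equality can be traced to three features of the
semantics. Recursion on leading ones gives the arithmetic of the standard
natural numbers. The equation $\at(\ones,\tau)=0$ detects the one stream on
which this recursion does not end. Unspecified symbols supply Skolem
functions. In arbitrary models these features express arithmetical
conditions on chosen sets, and equality is $\Pi^1_1$-complete. In full models
they express all of second-order arithmetic about a chosen family of sets,
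and equality is $\Pi^2_1$-complete.

\end{document}
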